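\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\spaces}{\EuScript{S}}
\newcommand{\Sph}{\EuScript{S}\mathrm{ph}}
\newcommand{\ccat}{\EuScript{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ph}{\mathcal{P}^{h}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mod}{\EuScript{M}\mathrm{od}}
\newcommand{\Fam}{\EuScript{F}\mathrm{am}}
\newcommand{\Ext}{\EuScript{E}\mathrm{xt}}
\newcommand{\Split}{\EuScript{S}\mathrm{plit}}
\newcommand{\St}{\EuScript{S}\mathrm{t}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
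\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of realizations without $k$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Blanc--Dwyer--Goerss decomposition of the moduli space of realizations of a $\Pi$-algebra, in the form stated by Pstr\k{a}gowski. A potential $n$-stage is shown to be the same thing as a potential $(n-1)$-stage together with a section of an extension of animated $\Pi$-algebras. One direction of this correspondence is a truncation and the other is a pullback, so that no classification of Postnikov towers is needed.
\end{abstract}

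\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem of Blanc, Dwyer and Goerss \cite{BDG} which presents the moduli of pointed spaces with a given $\Pi$-algebra of homotopy groups as the limit of a tower with algebraic layers.

The content of the theorem lies in the passage from one level of the tower to the next. The proofs known to us accomplish this with $k$-invariants, either of the objects being classified or of the $\infty$-category of spheres itself, and so they first develop a theory of such invariants. We show that one adjunction and the universal property of truncation can be used instead.

\subsection{Main results}

Write $\Sph$ for the $\infty$-category of pointed spaces equivalent to finite wedges of spheres of positive dimension. A \emph{$\Pi$-algebra} is a presheaf of sets on the homotopy category $h\Sph$ which turns finite wedges into products, and an \emph{animated $\Pi$-algebra} is a presheaf of spaces with the same property. A pointed space $Z$ has a $\Pi$-algebra $\pi_*Z=[-,Z]$. For a $\Pi$-algebra $A$, let $\MM(A)$ be the $\infty$-groupoid of pointed connected spaces $Z$ such that $\pi_*Z$ is isomorphic to $A$.

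Given an $A$-module $M$ and $m\geq 2$, let $\Ext(A,\B^mM)$ be the $\infty$-groupoid of animated $\Pi$-algebras $E$ with homotopy only in degrees $0$ and $m$, and with $(\pi_0E,\pi_mE)$ isomorphic to the pair $(A,M)$. In both definitions the isomorphism is not part of the data. The group $\Aut(A,M)$ of automorphisms of the pair acts on the split extension $K_A(M,m)$. The module of interest is the shift $A_{S^n}$, with underlying $\Pi$-algebra $U\mapsto A(S^n\wedge U)$. These notions are recalled in \S\ref{sec:presheaves}.

\begin{theorem}[{\cite[1.1]{BDG}, \cite[Theorem 1.3]{Pst}}]
\label{thm:main}
For every $\Pi$-algebra $A$ there is a tower of $\infty$-groupoids
\[
\MM(A)\to\cdots\to\MM_2(A)\to\MM_1(A)\to\MM_0(A)
\]
with the following properties.
\begin{enumerate}
\item $\MM_0(A)\simeq\B\Aut(A)$.
\item For each $n\geq1$ there is a canonical cartesian square
\[
\begin{tikzcd}
\MM_n(A)\ar[r]\ar[d]&\B\Aut(A,A_{S^n})\ar[d]\\
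\MM_{n-1}(A)\ar[r]&\Ext(A,\B^{n+1}A_{S^n})
\end{tikzcd}
\]
whose right vertical map classifies the action on the split extension.
\item $\MM(A)\simeq\varprojlim\MM_n(A)$.
\end{enumerate}
\end{theorem}

Our tower is the same as the one in \cite{Pst}. We prove (2) and (3) for all $A$ at once and without discarding non-invertible morphisms; see Theorem \ref{thm:square} and Proposition \ref{prop:limit}.

\subsection{Overview of the approach}

Following \cite{Pst}, we work in the $\infty$-category $\PP$ of product-preserving presheaves on $\Sph$. It is related to the $\infty$-category $\Ph$ of animated $\Pi$-algebras by an adjunction
\[
L\colon\PP\rightleftarrows\Ph\colon R.
\]
The points of $\MM_n(A)$ are certain $n$-truncated objects of $\PP$, called potential $n$-stages. The spiral exact sequence shows that if $X$ is a potential $n$-stage, then $LX$ has homotopy only in degrees $0$ and $n+2$.

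Let $Y=X_{\leq n-1}$. Then $LY$ has homotopy only in degrees $0$ and $n+1$, so the map $LX\to LY$ factors uniquely through $(LX)_{\leq n+1}\simeq A$. This produces a section $A\to LY$ of $LY\to A$. Conversely, a section produces the presheaf
\[
X=Y\times_{RLY}RA.
\]
We check that these two constructions are mutually inverse. Part (2) of the theorem follows, because an extension equipped with a section is determined by its homotopy groups.

\subsection{Related work}

The theorem and the notion of a potential stage are due to Blanc, Dwyer and Goerss, and the spiral exact sequence is due to Dwyer, Kan and Stover \cite{DKS}. The framework we use is that of Pstr\k{a}gowski. In particular, Theorem \ref{thm:spiral}, Proposition \ref{prop:spaces}, Lemma \ref{lem:stage} and Proposition \ref{prop:limit} are versions of results of \cite[\S3.5, \S4]{Pst}, and the idea of proving the first of them by reduction to representables comes from there too. We include full proofs, with an orbit space taking the place of the realization fibrations used in \cite{Pst}.

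To obtain the cartesian squares, Pstr\k{a}gowski constructs Eilenberg--MacLane presheaves from object classifiers, uses them to classify $n$-types in $\PP$, compares them with their analogues in $\Ph$, and determines which $k$-invariants give potential stages. He deduces that $Y$ extends if and only if $LY$ has a section, and our Lemma \ref{lem:criterion} is a variant of a comparison of fibres made in \cite[\S4.3]{Pst}. What we add is the direct construction of the section by truncation, together with the proof of Theorem \ref{thm:square}. These make the classification unnecessary.

Balderrama \cite[\S5]{Bal} carries Pstr\k{a}gowski's obstruction theory over to loop theories. Balderrama and Pstr\k{a}gowski \cite{BP1,BP2} give a different proof of a variant of Theorem \ref{thm:main}, also at the level of $\infty$-categories. They show that the Postnikov tower of a Malcev theory consists of square-zero extensions, and prove a clutching theorem by which the resulting squares stay cartesian on passing to models. Their results are far more general than ours, and we do not recover that generality. In the stable setting, Pstr\k{a}gowski and VanKoughnett \cite{PV} describe lifts of potential stages by sections of a different map, which comes from a square-zero extension. No result of the papers mentioned in this subsection is used in our proofs.

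\subsection{Notation and terminology}

We write $\spaces$ for the $\infty$-category of spaces and $(-)_{\leq n}$ for truncation. If $\ccat$ is a small $\infty$-category with finite coproducts, then $\PP_\Sigma(\ccat)$ consists of the presheaves of spaces which take finite coproducts to products. Thus $\PP=\PP_\Sigma(\Sph)$ and $\Ph=\PP_\Sigma(h\Sph)$. The discrete objects of either one are the $\Pi$-algebras. We rely on four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The $\infty$-category $\PP_\Sigma(\ccat)$ is presentable, and its limits, sifted colimits and truncations are levelwise. Every object is the colimit of the sifted diagram of representables over it. Hence a functor on $\PP_\Sigma(\ccat)$ preserving sifted colimits is left Kan extended from $\ccat$. A functor from $\ccat$ to a cocomplete $\infty$-category which preserves finite coproducts extends to a colimit-preserving functor on $\PP_\Sigma(\ccat)$ \cite[\S5.5.8]{HTT}.
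\item The functors $\Omega$ and $\B$ identify pointed connected spaces with $\infty$-groups, and $\Omega^k$ preserves sifted colimits of $(k-1)$-connected pointed spaces \cite[\S5.2.6]{HA}. For a map $G\to H$ of $\infty$-groups, the fibre of $\B G\to\B H$ is naturally the orbit space $|H\times G^{\times\bullet}|$.
\item For $m\geq2$, the functor $\pi_m$ is an equivalence from pointed Eilenberg--MacLane spaces of degree $m$ to abelian groups \cite[7.2.2.12]{HTT}.
\item Truncation gives an equivalence $\spaces\simeq\varprojlim\spaces_{\leq n}$ \cite[7.2.1.10]{HTT}.
\end{enumerate}

\section{Presheaves on wedges of spheres}
\label{sec:presheaves}

In this section we recall the algebra which appears in Theorem \ref{thm:main}, and compute the fibres of the map which compares $\PP$ with $\Ph$.

\subsection{Modules and shifts}

\begin{observation}
\label{obs:groups}
Every $U\in\Sph$ is a suspension, and hence admits a cogroup structure; fix one. Then $X(U)$ is an $\infty$-group, naturally in $X\in\PP$ although not in $U$. Its unit $e$ is the image of $X(\pt)\simeq\pt$. In particular, the components of $X(U)$ are simple spaces, and equivalences in $\PP$ are detected by the groups $\pi_k(X(U),e)$. We use these group structures only to check properties, so none of our constructions depends on them.
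\end{observation}

\begin{defin}
A \emph{family} over a $\Pi$-algebra $\Lambda$ is a $\Pi$-algebra $M$ with maps $\Lambda\to M\to\Lambda$ composing to the identity. For $a\in\Lambda(U)$, we write $M(U,a)$ for the fibre of $M(U)$ over $a$, pointed by the image $0_a$ of $a$. A \emph{module} is a family with the structure of an abelian group object over $\Lambda$ whose zero is the given section. We write $\Mod$ for the category of pairs $(\Lambda,M)$ consisting of a $\Pi$-algebra and a module over it.
\end{defin}

\begin{observation}
\label{obs:additive}
A map of families between two modules is automatically additive. Indeed, addition $M\times_\Lambda M\to M$ is a map of $\Pi$-algebras, and so a group homomorphism at each $U$. Applying it to $(m,m')=(m,0_a)(0_a,0_a)^{-1}(0_a,m')$ gives $m+m'=m\,0_a^{-1}m'$, and any map of families preserves this expression.
\end{observation}

For $X\in\PP$ and $k\geq1$, simplicity ensures that the groups $\pi_k(X(U),x)$ depend only on the component $[x]$. They form a module $\pi_kX$ over $\pi_0X$, and likewise for objects of $\Ph$. For a $\Pi$-algebra $\Lambda$, let $\Lambda_{S^0}$ be the family whose fibre over $a$ is the set $\Lambda(U)$ pointed at $a$. When we regard $\pi_0X$ as a family, we mean $(\pi_0X)_{S^0}$.

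\begin{construction}
\label{con:circle}
Put $TU=S^1_+\wedge U$, with its natural inclusion $i\colon U\to TU$ and retraction $r\colon TU\to U$. The cofibre sequence $S^0\to S^1_+\to S^1$ splits after one suspension. As each $U\in\Sph$ is a suspension, $U\to TU\to\Sigma U$ is therefore equivalent to $U\to U\vee\Sigma U\to\Sigma U$. So $T$ is a wedge-preserving endofunctor of $\Sph$, and for $X\in\PP$,
\begin{equation}
\label{eq:split}
i^*\colon X(TU)\to X(U)\text{ is equivalent to the projection }X(U)\times X(\Sigma U)\to X(U).
\end{equation}
The tautological map $S^1\to\map(U,TU)$ induces a natural map
\[
c\colon X\circ T\to X^{S^1}
\]
to the levelwise free loop space. It carries $r^*$ to the inclusion of constant loops and $i^*$ to evaluation at the basepoint. On fibres over $e$ it gives the \emph{loop comparison map} $\ell\colon X\circ\Sigma\to\Omega X$. If $X=\map_{\spaces_*}(-,Z)$ for a pointed space $Z$, then $c$ and $\ell$ are equivalences.
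\end{construction}

\begin{defin}
The \emph{shift} of a family $M$ over $\Lambda$ is the family with fibres
\[
M_{S^1}(U,a)=\ker\bigl(i^*\colon M(TU,r^*a)\to M(U,a)\bigr).
\]
We write $\Lambda_{S^n}$ for the $n$-fold shift of $\Lambda_{S^0}$.
\end{defin}

The pinch map of $S^1$ makes $\Lambda_{S^1}$ a group object over $\Lambda$, abelian by the Eckmann--Hilton argument, and the shift of a module is a module. Thus $\Lambda_{S^n}$ is a module for $n\geq1$, with $\Lambda_{S^n}(U,e)=\Lambda(S^n\wedge U)$. This is the module used in \cite[4.13]{BDG} and \cite[\S3.5]{Pst}.

\subsection{Split extensions}

\begin{defin}
For $m\geq2$, let $\Ext_m\subseteq\Ph$ be the full subcategory of those $E$ with $\pi_kE=0$ for $k\neq0,m$. Let $\Split_m\subseteq\Fun(\Delta^1,\Ph)$ be the full subcategory of arrows $s\colon\Lambda\to E$ such that $\Lambda$ is discrete, $E\in\Ext_m$, and $\pi_0s$ is an isomorphism.
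\end{defin}

\begin{lemma}
\label{lem:split}
The functor $\Split_m\to\Mod$ sending $\Lambda\to E$ to $(\Lambda,\pi_mE)$ is an equivalence. Its inverse sends $(\Lambda,M)$ to the split extension $\Lambda\to K_\Lambda(M,m)$, where
\[
K_\Lambda(M,m)(U)=\coprod_{a\in\Lambda(U)}K(M(U,a),m).
\]
\end{lemma}

\begin{proof}
A $\pi_0$-bijection from a set to a space is the same thing as a set-indexed collection of pointed connected spaces. By (F3), those whose higher homotopy is concentrated in degree $m$ form an $\infty$-category equivalent to the category $\Fam$ of set-indexed collections of abelian groups. Now take product-preserving functors from $h\Sph^{op}$ into both sides. The first side gives $\Split_m$, and $\Fam$ gives $\Mod$.
\end{proof}

\subsection{The spiral sequence}

Let $R\colon\Ph\to\PP$ be restriction along $\Sph\to h\Sph$. By (F1) it preserves limits and sifted colimits, so it has a left adjoint $L$. We write $\eta\colon X\to RLX$ for the unit. If $X$ is representable, then the Yoneda lemma identifies $\eta$ with $X\to\pi_0X$. For $x\in X(U)$, let $F_xX$ be the fibre of $\eta\colon X(U)\to LX(U)$ over $\eta(x)$, pointed by $x$.

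\begin{theorem}
\label{thm:spiral}
For every $X\in\PP$, the map $\eta$ has connected fibres, so that $\pi_0X\cong\pi_0LX$. For $k\geq1$ there are bijections of pointed sets
\[
\pi_k(F_xX)\cong(\pi_{k-1}X)_{S^1}(U,[x]),
\]
natural in $X$, $U$ and $x$. When $x=e$, they identify $\pi_k(F_eX)\to\pi_k(X(U),e)$ with $\pi_{k-1}(\ell)$.
\end{theorem}

\begin{proof}
Fix $U$, and let $Q(X)$ be the fibre of $\B(X(U))\to\B(LX(U))$. By (F2) we have $Q(X)\simeq|LX(U)\times X(U)^{\times\bullet}|$, so $Q$ preserves sifted colimits. For representable $X$, the space $Q(X)$ is the universal cover of $\B(X(U))$. Simply connected pointed spaces are closed under colimits, so $Q(X)$ is simply connected for every $X$. Hence $\eta$ is surjective on $\pi_0$, and $F_eX\simeq\Omega Q(X)$ is connected, as are its translates $F_xX$. Moreover, $X\mapsto\Omega F_eX\simeq\Omega^2Q(X)$ preserves sifted colimits by (F2).

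Consider the presheaf of free loops in the fibres of $\eta$,
\[
W(X)=X^{S^1}\times_{(RLX)^{S^1}}RLX\in\PP.
\]
Constant loops and evaluation give maps $X\to W(X)\to X$, and the fibre of the second over $x$ is $\Omega F_xX$. At $U$ this is a split surjection of $\infty$-groups, so multiplication gives $W(X)(U)\simeq\Omega F_eX\times X(U)$, naturally in $X$. It follows that $W$ preserves sifted colimits.

If $X$ is representable, then $RLX$ is discrete and so $W(X)\to X^{S^1}$ is an equivalence. By (F1), a natural transformation to $(-)^{S^1}$ from a functor preserving sifted colimits therefore lifts uniquely to $W$. In particular $c$ lifts to
\[
\tilde c\colon X\circ T\to W(X),
\]
and by uniqueness $\tilde c\circ r^*$ is the inclusion of constant loops. The map $\tilde c$ is an equivalence for representable $X$. Both sides preserve sifted colimits, so it is an equivalence for all $X$.

Taking fibres over $x$ naturally identifies $\Omega F_xX$ with the fibre of $i^*\colon X(TU)\to X(U)$ over $x$, pointed at $r^*x$. By \eqref{eq:split}, $\pi_{k-1}$ of this fibre is the kernel of $\pi_{k-1}(X(TU),r^*x)\to\pi_{k-1}(X(U),x)$, which is $(\pi_{k-1}X)_{S^1}(U,[x])$. The last assertion holds because $\tilde c$ lifts $c$.
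\end{proof}

The long exact homotopy sequences of $\eta$ now assemble into the \emph{spiral exact sequence}
\begin{equation}
\label{eq:spiral}
\cdots\to\pi_{k+1}LX\to(\pi_{k-1}X)_{S^1}\xrightarrow{\ \lambda_k\ }\pi_kX\to\pi_kLX\to\cdots\to\pi_1LX\to0.
\end{equation}
It is natural in $X$. Its maps are maps of families over $\pi_0X$, and so of modules by Observation \ref{obs:additive}. Translating from $x$ to $e$, we see that $\lambda_k$ is an isomorphism if and only if $\ell$ induces an isomorphism on $\pi_{k-1}$ at $e$ for every $U$.

\section{The tower of moduli spaces}

In this section we construct the tower, identify its limit, and then prove that its layers are as claimed.

\subsection{Potential stages}

\begin{defin}
\label{def:stage}
Let $0\leq n<\infty$. A presheaf $X\in\PP$ is a \emph{potential $n$-stage} if it is $n$-truncated and $\lambda_k$ is an isomorphism for $1\leq k\leq n$. It is a \emph{potential $\infty$-stage} if every $\lambda_k$ is an isomorphism. We write $\St_n\subseteq\PP$ for the full subcategory of potential $n$-stages, and $\MM_n(A)$ for the $\infty$-groupoid of those with $\pi_0X$ isomorphic to $A$.
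\end{defin}

The condition on the $\lambda_k$ says that $\ell$ is an $(n-1)$-equivalence, so this agrees with the definition in \cite[\S4.2]{Pst}. By naturality of $\lambda_k$, truncation defines functors $\St_m\to\St_n$ for $m\geq n$.

\begin{lemma}
\label{lem:stage}
Let $X$ be a potential $n$-stage with $n<\infty$, and put $\Lambda=\pi_0X$. Then $LX\in\Ext_{n+2}$, and $\pi_{n+2}LX\cong\Lambda_{S^{n+1}}$ as $\Lambda$-modules.
\end{lemma}

\begin{proof}
The isomorphisms $\lambda_1,\ldots,\lambda_n$ give $\pi_kX\cong\Lambda_{S^k}$ for $k\leq n$. For $k>n$ the target of $\lambda_k$ vanishes, and for $k>n+1$ so does its source. Thus every $\lambda_k$ is surjective, and only $\lambda_{n+1}$ can have a kernel. By \eqref{eq:spiral}, the only possibly non-zero higher homotopy module of $LX$ is
\[
\pi_{n+2}LX\cong(\pi_nX)_{S^1}\cong\Lambda_{S^{n+1}}.\qedhere
\]
\end{proof}

\subsection{The limit of the tower}

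\begin{prop}
\label{prop:spaces}
The functor $y(Z)=\map_{\spaces_*}(-,Z)$ is an equivalence from pointed connected spaces to $\St_\infty$, and $\pi_0y(Z)=\pi_*Z$.
\end{prop}

\begin{proof}
By Observation \ref{obs:groups}, $\St_\infty$ consists of the presheaves for which $\ell$ is an equivalence. In particular it contains every $y(Z)$. By (F1), the inclusion of $\Sph$ into pointed connected spaces extends to a left adjoint $|-|$ of $y$. Evaluated at $S^1$, the unit $u\colon X\to y|X|$ is a map $X(S^1)\to\Omega|X|$. This map is an equivalence for representable $X$, and hence for all $X$, since both sides preserve sifted colimits by (F2).

If $X\in\St_\infty$, then naturality of $\ell$ shows inductively that $u$ is an equivalence at every $S^k$, and so at every object of $\Sph$. Taking $X=y(Z)$, the triangle identity shows that $y$ sends the counit $|y(Z)|\to Z$ to an equivalence. The counit is then an equivalence by Whitehead's theorem.
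\end{proof}

\begin{prop}
\label{prop:limit}
Truncation induces an equivalence $\St_\infty\simeq\varprojlim\St_n$.
\end{prop}

\begin{proof}
By (F4), presheaves on $\Sph$ are equivalent to their Postnikov towers. A presheaf lies in $\PP$ if and only if all of its truncations do. For $X\in\PP$ and $k\leq n$, the maps $\lambda_k$ of $X$ and of $X_{\leq n}$ agree. So $X\in\St_\infty$ if and only if $X_{\leq n}\in\St_n$ for every $n$.
\end{proof}

\subsection{Stages and sections}

Fix $1\leq n<\infty$. By Lemma \ref{lem:stage}, $L$ restricts to a functor $\St_{n-1}\to\Ext_{n+1}$.

\begin{construction}
\label{con:section}
Let $X\in\St_n$ and $Y=X_{\leq n-1}$. By Lemma \ref{lem:stage}, the object $\Lambda=(LX)_{\leq n+1}$ is discrete and $LY$ is $(n+1)$-truncated. Hence $LX\to LY$ factors uniquely, and functorially in $X$, as
\[
LX\to\Lambda\xrightarrow{\ s_X\ }LY.
\]
The map $s_X$ is an isomorphism on $\pi_0$, so it is an object of $\Split_{n+1}$. We obtain a commutative square of $\infty$-categories
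\begin{equation}
\label{eq:main}
\begin{tikzcd}[column sep=large]
\St_n\ar[r,"X\mapsto s_X"]\ar[d,"(-)_{\leq n-1}"']&\Split_{n+1}\ar[d,"\text{target}"]\\
\St_{n-1}\ar[r,"L"']&\Ext_{n+1}.
\end{tikzcd}
\end{equation}
\end{construction}

\begin{lemma}
\label{lem:criterion}
Let $Y\in\St_{n-1}$, and let $s\colon\Lambda\to LY$ be an object of $\Split_{n+1}$. Let $X\in\PP$ be $n$-truncated, and let $f\colon X\to Y$ exhibit $Y$ as $X_{\leq n-1}$. Suppose we are given a factorization $LX\to\Lambda\to LY$ of $Lf$ through $s$, or equivalently a commutative square
\begin{equation}
\label{eq:pullback}
\begin{tikzcd}
X\ar[r]\ar[d,"f"']&R\Lambda\ar[d,"Rs"]\\
Y\ar[r,"\eta"']&RLY.
\end{tikzcd}
\end{equation}
Then this square is cartesian if and only if $X$ is a potential $n$-stage.
\end{lemma}

\begin{proof}
The maps $f$, $\eta$ and $s$ are isomorphisms on $\pi_0$, and hence so is $X\to R\Lambda$. Thus the fibres of $X(U)\to\Lambda(U)$ are the components $X(U)_x$ of $X(U)$. Consider the diagram
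\[
\begin{tikzcd}
X(U)\ar[r,equal]\ar[d,"\eta"']&X(U)\ar[r,"f"]\ar[d]&Y(U)\ar[d,"\eta"]\\
LX(U)\ar[r]&\Lambda(U)\ar[r,"s"']&LY(U),
\end{tikzcd}
\]
whose outer rectangle is the naturality square of $\eta$. Taking vertical fibres through a point $x\in X(U)$ gives maps
\[
F_xX\xrightarrow{\ \alpha\ }X(U)_x\xrightarrow{\ \varphi\ }F_{f(x)}Y.
\]
The square \eqref{eq:pullback} is cartesian if and only if $\varphi$ is an equivalence for all $U$ and $x$.

The source and target of $\varphi$ are connected and $n$-truncated, the target by Theorem \ref{thm:spiral}. For $1\leq k\leq n$, the same theorem identifies $\pi_k(\varphi\alpha)$ with $(\pi_{k-1}X)_{S^1}\to(\pi_{k-1}Y)_{S^1}$, which is an isomorphism. Since $\pi_k(\alpha)=\lambda_k$, the maps $\varphi$ are all equivalences if and only if $\lambda_1,\ldots,\lambda_n$ are isomorphisms.
\end{proof}

\begin{theorem}
\label{thm:square}
The square \eqref{eq:main} is cartesian.
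\end{theorem}

\begin{proof}
Let $\Phi$ be the functor from $\St_n$ to the pullback. The objects of the pullback are pairs $(Y,s\colon\Lambda\to LY)$, and its mapping spaces are
\[
\map\bigl((Y,s),(Y',s')\bigr)\simeq\map(Y,Y')\times_{\map(\Lambda,LY')}\map(\Lambda,\Lambda').
\]

\emph{Full faithfulness.} Suppose that $(Y,s)=\Phi(X)$ and $(Y',s')=\Phi(X')$. The map $X\to Y$ is an $(n-1)$-truncation and $Y'$ is $(n-1)$-truncated. The map $LX\to\Lambda$ is an $(n+1)$-truncation and both $LY'$ and $\Lambda'$ are $(n+1)$-truncated. Restriction along these two maps therefore identifies the space above with
\[
\map(X,Y')\times_{\map(LX,LY')}\map(LX,\Lambda')\simeq\map(X,\,Y'\times_{RLY'}R\Lambda').
\]
The square \eqref{eq:pullback} given by Construction \ref{con:section} is natural in $X$. So under this identification, the effect of $\Phi$ on $\map(X,X')$ is composition with $X'\to Y'\times_{RLY'}R\Lambda'$. This is an equivalence by Lemma \ref{lem:criterion}.

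\emph{Essential surjectivity.} Given $(Y,s)$, put $X=Y\times_{RLY}R\Lambda$. The levelwise fibres of $s$ are Eilenberg--MacLane spaces of degree $n$, and hence so are those of $X\to Y$. It follows that $X$ is $n$-truncated and that $X\to Y$ is its $(n-1)$-truncation. By Lemma \ref{lem:criterion}, $X\in\St_n$. In the factorization $LX\to\Lambda\to LY$ adjoint to the pullback square, the first map is an isomorphism on $\pi_0$. By Lemma \ref{lem:stage} it exhibits $\Lambda$ as $(LX)_{\leq n+1}$, so $\Phi(X)\simeq(Y,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the $\infty$-groupoids $\MM_n(A)$ of Definition \ref{def:stage}, with the maps given by truncation. Part (1) holds because $\St_0$ is the category of $\Pi$-algebras. Part (3) follows from Propositions \ref{prop:spaces} and \ref{prop:limit} by passing to maximal subgroupoids and restricting to the components on which $\pi_0$ is isomorphic to $A$.

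For (2), pass to maximal subgroupoids in \eqref{eq:main}, and replace $\Split_{n+1}$ by $\Mod$ using Lemma \ref{lem:split}. The square remains cartesian by Theorem \ref{thm:square}, and its right vertical map becomes $(\Lambda,M)\mapsto K_\Lambda(M,n+1)$. By Lemma \ref{lem:stage}, the bottom map carries $\MM_{n-1}(A)$ into the union of components $\Ext(A,\B^{n+1}A_{S^n})$. The preimage of $\MM_{n-1}(A)$ under the left vertical map is $\MM_n(A)$. The preimage of $\Ext(A,\B^{n+1}A_{S^n})$ under the right vertical map is the groupoid of pairs isomorphic to $(A,A_{S^n})$, which is $\B\Aut(A,A_{S^n})$. Restricting to these components gives the required square.
\end{proof}

\begin{rem}
The bottom map in Theorem \ref{thm:main}(2) is $Y\mapsto LY$. Comparing vertical fibres in the cartesian square \eqref{eq:pullback} gives a natural isomorphism $\pi_{n+1}LY\cong\pi_nX$, so the top map is $X\mapsto(\pi_0X,\pi_nX)$. These are the maps of \cite[\S4.3]{Pst}.
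\end{rem}

\begin{rem}[Obstructions]
By Theorem \ref{thm:square}, the fibre of $\MM_n(A)\to\MM_{n-1}(A)$ over $Y$ is the space of sections of $LY\to\pi_0Y$. The usual cohomological formulation follows from the classification of gerbes, which was not needed above. Choose an isomorphism $(\pi_0LY,\pi_{n+1}LY)\cong(A,A_{S^n})$. Then $LY$ is an $(n+1)$-gerbe banded by $A_{S^n}$ in the $\infty$-topos of presheaves on $h\Sph$ over $A$. By \cite[\S7.2.2]{HTT}, it has a class in the Andr\'e--Quillen cohomology group
\[
\mathrm{H}^{n+2}_A(A,A_{S^n})=\pi_0\map_{\Ph_{/A}}\bigl(A,K_A(A_{S^n},n+2)\bigr)
\]
which vanishes exactly when a section exists. Changing the chosen isomorphism changes this class by the action of $\Aut(A,A_{S^n})$.
\end{rem}

\end{document}
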